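\documentclass[a4paper,10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=20truemm, bottom=20truemm, left=15truemm, right=15truemm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Ccs}{C^\infty_{c,\sigma}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\title[Blow-up for Navier--Stokes variational inequalities]{Finite-time blow-up for Navier--Stokes type\\ variational inequalities in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study three-dimensional incompressible flows governed by a parabolic variational inequality, in which a convex functional $\varphi$ represents a yield stress, a shear-dependent viscosity, or boundary friction.
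We prove that every nonzero backward discretely self-similar Type I solution of the Navier--Stokes equations is the blow-up profile of a solution of the variational inequality with a smooth initial datum.
This holds for every $\varphi$ of subquadratic growth, in every bounded Lipschitz domain, and for a prescribed force, which may be zero.
Bingham, Casson and Carreau fluids are covered, as are slip and leak conditions of friction type.
The existence of such a Navier--Stokes solution has been announced by Alp\"oge and Buckmaster and is taken here as a hypothesis.
Without this hypothesis, we deduce from the forced singularity of OpenAI that a Bingham flow starting from rest can blow up under a force in $L^2(0,T;L^2)$, however large the yield stress is.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain.
Let $V$ be a closed subspace of $\{v\in H^1(\Omega)^3\mid\Div v=0\}$ that contains the space $\Ccs(\Omega)$ of smooth solenoidal fields with compact support; its choice encodes the essential boundary conditions.
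With $H$ the closure of $V$ in $L^2(\Omega)^3$, we have a Gelfand triple $V\subset H\subset V'$.
Write $\E v=(\nabla v+(\nabla v)^\top)/2$, let $a(u,v)$ be either $(\nabla u,\nabla v)$ or $2(\E u,\E v)$, and let $A:V\to V'$ be the associated operator.
By Korn's inequality, $\|v\|_V^2:=a(v,v)+\|v\|_H^2$ defines a norm equivalent to that of $H^1(\Omega)^3$.
The convection term is $\langle B(u,v),w\rangle=\int_\Omega(u\cdot\nabla v)\cdot w\,dx$.

Given a convex functional $\varphi$ on $V$, a force $f$ and an initial datum $u^0$, we look for $u$ with $u(0)=u^0$ and, for a.e.\ $t$,
\begin{equation}\label{VI}
\langle\partial_tu+Au+B(u,u),v-u\rangle+\varphi(v)-\varphi(u)\ge\langle f,v-u\rangle\qquad\forall v\in V.
\end{equation}

The model case $\varphi(v)=\int_\Omega g|\E v|\,dx$ describes a Bingham fluid with yield stress $g$.
Its study goes back to Duvaut and Lions \cite[Chapter VI]{DL}, who constructed global weak solutions.
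Local strong solutions in three dimensions were obtained by Kim \cite{Kim}.
Fukao and Kashiwabara \cite{FK} obtained them with $H^2$-regularity for the pseudo-stress model under the perfect slip condition.
Kashiwabara \cite{Kas} then proved local-in-time strong solvability for any $\varphi$ whose stationary Stokes problem is $H^2$-regular, which includes Fujita's boundary conditions of friction type \cite{Fuj}.
His solutions lie in $H^1(0,T_*;H)\cap L^\infty(0,T_*;V)$ if $f\in L^2(0,T;H)$, and in the Kiselev--Ladyzhenskaya class $W^{1,\infty}(0,T_*;H)\cap H^1(0,T_*;V)$ for more regular data.

These results leave open whether the restriction to a short time interval is necessary for large data.
The answer depends on $\varphi$, which provides additional dissipation.
For instance, a shear-thickening potential growing like $|\E v|^q$ with $q\ge11/5$ gives global strong solutions in the periodic setting \cite[Chapter 5]{MNRR}.

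For $\varphi=0$, singularities are now known.
OpenAI \cite{OAI} constructed a Navier--Stokes flow that blows up under a smooth force.
Lei and Ren \cite{LR} gave a simplified proof, and the density of such forces is studied in \cite{CCN}.
Moreover, Alp\"oge and Buckmaster \cite{AB} have announced unforced Type I blow-up through a backward discretely self-similar profile.
We are not aware of any blow-up result for Bingham fluids.

\begin{rem}
A Navier--Stokes singularity $U$ does not carry over to \eqref{VI} by substitution.
In the Bingham case this would add $-\Div(g\,\E U/|\E U|)$ to the force, and in general this distribution is not a function.
Nor can the contraction principle be applied directly.
The subdifferential $\partial\varphi$ has the same differential order as $A$, and it is discontinuous and multi-valued.
\end{rem}

The purpose of this paper is to show that
\begin{enumerate}[label=\arabic*), leftmargin=*]
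\item a discretely self-similar Navier--Stokes singularity is inherited by \eqref{VI} for every $\varphi$ of subquadratic growth, every $\Omega$ and $V$, and every sufficiently integrable force, in particular $f=0$;
\item independently of the existence of such a singularity, Bingham flows blow up for suitable $f\in L^2(0,T;H)$.
\end{enumerate}
For 1) we use that the self-similar solution just fails to belong to $L^4(0,T_*;H^1)$, whereas the stress generated by $\varphi$ belongs to $L^s(0,T_*;V')$ for some $s>4$.
We construct a right inverse of the linearized operator in this class by adjusting finitely many parameters in the initial datum.
No stability or non-degeneracy of the profile is needed.
The term $\partial\varphi$ is then handled by compactness and convexity.
The adjustment of the datum is the classical Lyapunov--Perron method.
Perturbation and localization of self-similar Navier--Stokes flows were developed, for forward profiles, by Jia and \v Sver\'ak \cite{JS} and by Albritton, Bru\'e and Colombo \cite{ABC}.
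For 2) we show that the direction of the strain rate becomes an $H^1$ function after a generic smooth flow is added.
This rests on a second-derivative estimate of the kind found in \cite{Con} and \cite[Chapter 3]{Lio}.

Section \ref{sec2} contains the hypotheses and the two theorems, and Section \ref{sec3} lists models to which they apply.
The linear theory is developed in Section \ref{sec4}.
A regularized problem is solved in Section \ref{sec5}, and the regularization is removed in Section \ref{sec6}, which completes 1).
Section \ref{sec7} proves 2).
Uniqueness and time regularity are treated in the appendix.

\section{Main results}\label{sec2}
We call $u$ a \emph{regular solution on $[0,T']$} if $u\in L^4(0,T';V)\cap H^1(0,T';V')$, $u(0)=u^0$, and \eqref{VI} holds for a.e.\ $t\in(0,T')$.
This Prodi--Serrin class contains both classes of strong solutions in \cite{Kas}.
We say that $u$ \emph{blows up at $T_*$} if it is a regular solution on $[0,T']$ for every $T'<T_*$ and
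\begin{equation*}
\int_0^{T_*}\|u(t)\|_V^4\,dt=\infty.
\end{equation*}
Regular solutions are unique (Proposition \ref{propA}), so in this case the same data admit no regular solution on $[0,T_*]$.

Our only assumption on $\varphi$ is that it grows more slowly than the viscous energy.

\textbf{(A1)} The functional $\varphi:V\to\R$ is convex, and $|\varphi(v)|\le C(1+\|v\|_V^q)$ for some $q\in[1,2)$ and all $v\in V$.

By convexity, (A1) implies, with $\theta:=q-1\in[0,1)$,
\begin{equation}\label{Lip}
|\varphi(v)-\varphi(v')|\le C(1+\|v\|_V+\|v'\|_V)^\theta\|v-v'\|_V\qquad\forall v,v'\in V.
\end{equation}
The second assumption concerns the Newtonian equations in the whole space, and does not involve $\Omega$, $V$ or $\varphi$.

\textbf{(A2)} There is a smooth solution $U\not\equiv0$ of
\begin{equation*}
\partial_tU-\Delta U+U\cdot\nabla U+\nabla P=0,\qquad\Div U=0,\qquad P=(-\Delta)^{-1}\partial_i\partial_j(U_iU_j)\qquad\text{in }\R^3\times(-\infty,0)
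\end{equation*}
such that, for some $\lambda>1$ and some orthogonal matrix $R$ (for example the identity),
\begin{gather}
U(x,t)=\lambda^{-1}R\,U(\lambda^{-1}R^{-1}x,\lambda^{-2}t),\label{DSS}\\
|\nabla^kU(x,t)|\le C\big(|x|+\sqrt{-t}\big)^{-1-k}\qquad(k=0,1,2).\label{TypeI}
\end{gather}

The case $k=0$ of \eqref{TypeI} is the usual Type I bound.
It implies the other two cases by interior regularity theory \cite{Ser} and scaling; see also \cite{CW} on the decay of such solutions.
A backward discretely self-similar Type I singularity is what is announced in \cite{AB}.
We know that work only through the account in \cite[Section 1.3]{LR}, and therefore keep (A2) as an explicit hypothesis.

\begin{thm}\label{thm1}
Assume (A1) and (A2).
Let $x_0\in\Omega$, $T>0$ and $f\in L^8(0,T;V')$ be arbitrary; in particular, $f=0$ is allowed.
Then there exist $u^0\in\Ccs(\Omega)$ and $T_*\in(0,T]$ such that \eqref{VI} has a solution $u$ that blows up at $T_*$.
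Its singular part is $U$, in the sense that for some $s>4$
\begin{equation}\label{profile}
u-U(\cdot-x_0,\cdot-T_*)\in L^s(0,T_*;H^1(\Omega)^3)\cap L^\infty(0,T_*;L^3(\Omega)^3).
\end{equation}
If $f\in W^{1,1}(0,T;H)$, then also $u\in W^{1,\infty}(J;H)\cap H^1(J;V)$ for every interval $J\Subset(0,T_*)$.
\end{thm}

The next theorem does not use (A2).
In it, $\D$ stands for either $\E$ or $\nabla$.

\begin{thm}\label{thm2}
Let $0\le g\in H^1(\Omega)$, $\kappa\ge0$, $1<q<3/2$, and
\begin{equation*}
\varphi(v)=\int_\Omega\big(g|\D v|+\kappa|\D v|^q\big)\,dx.
\end{equation*}
For every $T>0$ there exists $f\in L^2(0,T;H)$ such that \eqref{VI} with $u^0=0$ has a solution $u$ that blows up at $T$.
This solution is smooth in $\Omega\times[0,T)$, vanishes outside a fixed compact subset of $\Omega$, and satisfies $\|u(t)\|_{L^\infty(\Omega)}\to\infty$ as $t\uparrow T$.
\end{thm}

\begin{rem}\label{rem2}
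(i) Suppose that the hypotheses (H1)--(H5) of \cite{Kas} hold as well.
Theorem \ref{thm2} shows that one cannot take $T_*=T$ in \cite[Theorem 2.1]{Kas}.
Under (A2), Theorem \ref{thm1} shows the same for both \cite[Theorems 2.1 and 2.2]{Kas}, already with $f=0$.
Indeed, $u\in C((0,T_*);V)$, and the existence time in \cite{Kas} depends on the datum only through its $V$-norm and its value of $\varphi$.
Hence $u$ is the strong solution of \cite{Kas} on all of $[0,T_*)$, and $u(t)$ is an admissible datum for \cite[Theorem 2.2]{Kas} for a.e.\ $t$.

(ii) The force in Theorem \ref{thm2} contains the divergence of the plastic stress, and we only claim that it is square integrable.
We obtain blow-up of Bingham flows with a smooth or vanishing force only under (A2).
\end{rem}

\section{Examples}\label{sec3}
\subsection{Bingham fluids}
Let $\varphi(v)=\int_\Omega g|\D v|\,dx$ with $0\le g\in L^2(\Omega)$.
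Then (A1) holds with $q=1$, and Theorem \ref{thm2} applies with $\kappa=0$ if $g\in H^1(\Omega)$.
The classical model of \cite{DL,Kim} has $\D=\E$, a constant $g>0$, and the no-slip condition.
The model of \cite{FK} and \cite[Section 3.4]{Kas} has $\D=\nabla$, $g\in H^1_0(\Omega)$, and the perfect slip condition.
The latter satisfies (H1)--(H5) in a smooth domain, so Remark \ref{rem2}(i) applies to it.

\subsection{Shear-thinning fluids with a positive limiting viscosity}
Let $a(u,v)=2(\E u,\E v)$ and $\varphi(v)=\int_\Omega j(\E v)\,dx$, where $j$ is convex and $|j(D)|\le C(1+|D|^q)$ with $1\le q<2$.
Then (A1) holds.
The choices
\begin{equation*}
j(D)=g|D|+\tfrac43\sqrt{2g}\,|D|^{3/2},\qquad j(D)=\kappa(1+|D|^2)^{q/2},\qquad j(D)=g|D|+\kappa|D|^q
\end{equation*}
give the Casson model, the Carreau model, and the Herschel--Bulkley model with an added Newtonian viscosity.
Pure power laws, which have no Newtonian part, are not covered.

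\subsection{Boundary conditions of friction type}
Let $\Gamma$ be a part of $\partial\Omega$ with outer unit normal $\nu$, and let $0\le g_\Gamma\in L^2(\Gamma)$.
The slip condition of \cite{Fuj} corresponds to the functional $\int_\Gamma g_\Gamma|v_\tau|$, with the constraint $v\cdot\nu=0$ on $\Gamma$ built into $V$.
The leak condition corresponds to $\int_\Gamma g_\Gamma|v\cdot\nu|$, with the constraint $v_\tau=0$.
Both functionals satisfy (A1) by the trace theorem, and either may be added to those above.
We never use the identity $\langle B(u,v),v\rangle=0$, so the leak condition causes no difficulty.
Theorem \ref{thm2} also survives this addition, since its solution vanishes near $\partial\Omega$.

\section{Solvability of linearized problems}\label{sec4}
In Sections \ref{sec4}--\ref{sec6} we prove Theorem \ref{thm1}.
We take $x_0=0$, fix $r>0$ with $\overline B_{2r}\subset\Omega$, and shift time so that the interval $(0,T_*)$ becomes
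\begin{equation*}
I=(-\tau,0),\qquad\tau=T_*=\lambda^{-2N},
\end{equation*}
where the integer $N\ge0$ will be taken large.
The constants $C$ do not depend on $N$.
The exponent $s$ always lies in $(4,8)$, and $\gamma:=1/4-1/s>0$.
We write $[v,w]=v\otimes w+w\otimes v$.
For a matrix field $G\in L^2$ we define $\Div G\in V'$ by $\langle\Div G,v\rangle=-\int_\Omega G:\nabla v\,dx$.

By \eqref{TypeI},
\begin{equation}\label{Unorm}
\|U(t)\|_{L^2(\Omega)}+|t|^{1/8}\|U(t)\|_{L^4(\R^3)}+|t|^{1/4}\|\nabla U(t)\|_{L^2(\R^3)}\le C.
\end{equation}
We first localize $U$.

\begin{lem}\label{lemcut}
There is $\bar U\in C^1([-1,0);V)$ with $\bar U(t)\in\Ccs(B_{2r})$ such that $h:=\partial_t\bar U+A\bar U+B(\bar U,\bar U)$ satisfies
\begin{equation*}
\|\bar U(t)-U(t)\|_{H^1(\Omega)}+\|h(t)\|_{V'}\le C\qquad(-1\le t<0).
\end{equation*}
In particular, \eqref{Unorm} also holds for $\bar U$.
\end{lem}
\begin{proof}
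Let $\mathcal O=B_{2r}\setminus\overline B_r$.
Take $\eta\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ near $\overline{\mathcal O}$, and split $U\otimes U$ into $\eta\,U\otimes U$ and $(1-\eta)U\otimes U$ in the formula for $P$.
The first part is bounded in $C^2$ and has fixed compact support.
The second vanishes near $\overline{\mathcal O}$ and is bounded by $C|x|^{-2}$.
Hence $P$ and $\nabla P$ are bounded on $\mathcal O\times[-1,0)$, and by the equation so is $\partial_tU$.

Take $\chi\in C_c^\infty(B_{2r})$ equal to $1$ near $\overline B_r$.
The function $\nabla\chi\cdot U(t)\in C_c^\infty(\mathcal O)$ has zero mean.
Set $\bar U=\chi U-\mathcal B(\nabla\chi\cdot U)$, where $\mathcal B$ is the Bogovski\u\i\ operator of $\mathcal O$ \cite[Section III.3]{Gal}.
Then $\bar U$ is bounded in $H^2(\mathcal O)$ and $\partial_t\bar U$ is bounded in $L^2(\mathcal O)$.
The functional $h$ is represented by $\partial_t\bar U-\Delta\bar U+\bar U\cdot\nabla\bar U+\nabla(\chi P)$, which vanishes outside $\mathcal O$ and is bounded in $L^2(\mathcal O)$.
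\end{proof}

Since $\bar U$ has compact support, $B(\bar U,w)+B(w,\bar U)=\Div[\bar U,w]$ for $w\in V$.
Thus the linearized operator is
\begin{equation*}
\mathcal Lw:=\partial_tw+Aw+\Div[\bar U,w].
\end{equation*}
We consider it from $X:=L^s(I;V)\cap W^{1,s}(I;V')$ to $Y:=L^s(I;V')$, and use the norms
\begin{align*}
\|w\|_X&:=\|w\|_{L^s(I;V)}+\|\partial_tw\|_Y+\big\||t|^{-1/8}w\big\|_{L^s(I;L^4)}+\tau^{-\gamma}\|w\|_{L^\infty(I;L^3)}+\tau^{-\gamma-1/4}\|w\|_{L^\infty(I;L^2)},\\
|b|_\tau&:=\tau^{1/s}\|\nabla b\|_{L^2}+\tau^{1/s-1/2}\|b\|_{L^2}.
\end{align*}
The spectral theorem gives $t^{1/2}\|e^{-tA}\ell\|_H+t\|e^{-tA}\ell\|_V\le C\|\ell\|_{V'}$ for $0<t\le1$.
The same argument applies in $\R^3$, where $\mathbb P$ denotes the Leray projection.
By the Gagliardo--Nirenberg inequality, we obtain for $0<t\le1$
\begin{equation}\label{kernel}
\|e^{-tA}\ell\|_{L^p(\Omega)}\le Ct^{-\alpha_p}\|\ell\|_{V'},\qquad\|e^{t\Delta}\mathbb P\Div G\|_{L^p(\R^3)}\le Ct^{-\alpha_p}\|G\|_{L^2(\R^3)}\qquad(p=2,3,4),
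\end{equation}
where $\alpha_2=1/2$, $\alpha_3=3/4$ and $\alpha_4=7/8$.

\begin{lem}\label{lemStokes}
For $b\in V$ and $\ell\in Y$, the solution $w=S(b,\ell)$ of $\partial_tw+Aw=\ell$, $w(-\tau)=b$, satisfies $\|w\|_X\le C(|b|_\tau+\|\ell\|_Y)$.
\end{lem}
\begin{proof}
If $\ell=0$, then $\|w(t)\|_H\le\tau^{1/2-1/s}|b|_\tau$ and $\|w(t)\|_V\le C\tau^{-1/s}|b|_\tau$.
The claim follows by interpolation, since $\||t|^{-1/8}\|_{L^s(I)}=C\tau^{1/s-1/8}$.

Let $b=0$.
A non-negative self-adjoint operator in a Hilbert space has maximal $L^s$-regularity on bounded intervals \cite{dS}.
Applied to $A$ in $V'$, this bounds the first two terms of $\|w\|_X$.
The last two are bounded by \eqref{kernel} and H\"older's inequality, because $s>4$.
For the third, put $\psi(\sigma)=\|\ell(-\sigma)\|_{V'}$ for $0<\sigma<\tau$ and $\psi(\sigma)=0$ for $\sigma\ge\tau$.
By \eqref{kernel},
\begin{equation*}
|t|^{-1/8}\|w(t)\|_{L^4}\le C\int_1^\infty(k-1)^{-7/8}\psi(k|t|)\,dk.
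\end{equation*}
By Minkowski's inequality, the $L^s(I)$-norm of the right-hand side is at most $C\|\ell\|_Y\int_1^\infty(k-1)^{-7/8}k^{-1/s}\,dk$.
The integral is finite because $s<8$.
\end{proof}

The term $\Div[\bar U,w]$ is of critical size and is not small.
We treat it first in the whole space, where the self-similarity is exact.
For vector fields $v$ and matrix fields $G$, set
\begin{equation*}
(\mathcal Dv)(x)=\lambda^{-1}R\,v(\lambda^{-1}R^{-1}x),\qquad(\mathcal DG)(x)=\lambda^{-2}R\,G(\lambda^{-1}R^{-1}x)R^{-1}.
\end{equation*}
Then $\|\mathcal Dv\|_{L^p}=\lambda^{3/p-1}\|v\|_{L^p}$ and $\|\mathcal DG\|_{L^2}=\lambda^{-1/2}\|G\|_{L^2}$, and \eqref{DSS} reads $U(t)=\mathcal DU(\lambda^{-2}t)$.

\begin{lem}\label{lemwhole}
There exist $s_0\in(4,8)$ and a finite-dimensional space $E\subset\Ccs(\R^3)$, depending only on $U$, with the following property.
If $4<s<s_0$ and $G\in L^s(I;L^2(\R^3)^{3\times3})$, then there are $b\in\mathcal D^{-N}E$ and $z$, both linear in $G$, such that
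\begin{gather}
z(t)=e^{(t+\tau)\Delta}b+\int_{-\tau}^te^{(t-\sigma)\Delta}\,\mathbb P\Div\big(G-[U,z]\big)(\sigma)\,d\sigma\qquad(t\in I),\label{mild}\\
\big\||t|^{-1/8}z\big\|_{L^s(I;L^4(\R^3))}+|b|_\tau\le C\|G\|_{L^s(I;L^2(\R^3))}.\label{wholeest}
\end{gather}
\end{lem}
\begin{proof}
\emph{Step 1: one period.}
Let $t_n=-\lambda^{-2n}$ and $I_n=(t_n,t_{n+1})$.
Let $\mathcal X=L^3_\sigma(\R^3)+L^4_\sigma(\R^3)$, a Banach space in which $\Ccs(\R^3)$ is dense.
Consider \eqref{mild} on $I_0$, with $\tau=1$ and a given $b\in\mathcal X$.
We have $\|e^{t\Delta}b\|_{L^4}\le Ct^{-1/8}\|b\|_{\mathcal X}$ for $t\le1$, and $t^{-1/8}\in L^s(0,1)$.
By \eqref{Unorm} and \eqref{kernel}, equation \eqref{mild} is a linear Volterra equation in $L^s(I_0;L^4)$ whose kernel is bounded by $C(t-\sigma)^{-7/8}$.
It is therefore uniquely solvable.
Using also \eqref{kernel} with $p=3$, we get
\begin{equation}\label{period}
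\|z\|_{L^s(I_0;L^4)}+\|z(t_1)\|_{\mathcal X}\le C\big(\|b\|_{\mathcal X}+\|G\|_{L^s(I_0;L^2)}\big).
\end{equation}
Write $\mathcal Dz(t_1)=Mb+QG$.
The operators $M$ and $Q$ are bounded and linear, and $M$ does not depend on $s$.

\emph{Step 2: the spectrum of $M$.}
We have $M=M_0+K$, where
\begin{equation*}
M_0=\mathcal De^{(1-\lambda^{-2})\Delta},\qquad Kb=-\mathcal D\int_{I_0}e^{(t_1-\sigma)\Delta}\,\mathbb P\Div[U,z]\,d\sigma,
\end{equation*}
and $z$ is the solution with $G=0$.
The operator $M_0$ maps $\mathcal X$ into $L^4_\sigma$ and has norm at most $\lambda^{-1/4}$ on $L^4_\sigma$.
Hence its spectral radius on $\mathcal X$ is at most $\lambda^{-1/4}<1$.

We claim that $K$ is compact.
Define $K_\epsilon$ by restricting $[U,z]$ to $\overline B_{1/\epsilon}\times[-1,t_1-\epsilon]$ in the integral.
By \eqref{TypeI}, $\|U(\sigma)\|_{L^4(|x|>1/\epsilon)}\le C\epsilon^{1/4}$.
So \eqref{kernel} and \eqref{period} give $\|(K-K_\epsilon)b\|_{L^3}\le C(\epsilon^\gamma+\epsilon^{1/4})\|b\|_{\mathcal X}$.
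If $\Phi(x,t)$ is the kernel of $e^{t\Delta}\mathbb P\Div$, then $(y,\sigma)\mapsto\Phi(\cdot-y,t_1-\sigma)$ is continuous from the compact set $\overline B_{1/\epsilon}\times[-1,t_1-\epsilon]$ into $L^3(\R^3)$.
Thus $K_\epsilon$ is compact, and the claim follows.

By the analytic Fredholm theorem, the spectrum of $M$ in $\{|\zeta|>\lambda^{-1/4}\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
Let $\Pi$ be the Riesz projection for the spectrum in $\{|\zeta|\ge1\}$.
It is real and has finite rank, and $M$ is invertible on its range.
There are $\mu_0<1$ and $m_0\ge0$ such that
\begin{equation}\label{dich}
\|M^n(1-\Pi)\|\le C\mu_0^n,\qquad\|M^{-n}\Pi\|\le C(1+n)^{m_0}\qquad(n\ge0).
\end{equation}
By density, we can choose $E\subset\Ccs(\R^3)$ so that $\Pi$ maps $E$ bijectively onto the range of $\Pi$.
We choose $s_0$ so that $\mu:=\lambda^{-2\gamma}$ lies in $(\mu_0,1)$ whenever $4<s<s_0$.

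\emph{Step 3: choice of the initial value.}
For $n\ge N$ and $t\in I_0$, put $z_n(t)=\mathcal D^nz(\lambda^{-2n}t)$ and $G_n(t)=\mathcal D^nG(\lambda^{-2n}t)$.
A change of variables gives
\begin{equation}\label{scal}
\|G_n\|_{L^s(I_0;L^2)}=\mu^n\|G\|_{L^s(I_n;L^2)},\qquad\big\||t|^{-1/8}z_n\big\|_{L^s(I_0;L^4)}=\mu^n\big\||t|^{-1/8}z\big\|_{L^s(I_n;L^4)}.
\end{equation}
By \eqref{DSS}, $z$ solves \eqref{mild} if each $z_n$ solves the problem of Step 1 with data $(b_n,G_n)$, where
\begin{equation*}
b_N=\mathcal D^Nb,\qquad b_{n+1}=Mb_n+QG_n.
\end{equation*}
We define $z$ in this way, taking for $b_N$ the element of $E$ with $\Pi b_N=-\sum_{k\ge N}M^{N-k-1}\Pi QG_k$.
The series converges by \eqref{dich} and \eqref{scal}, and $\|b_N\|_{\mathcal X}\le C\mu^N\|G\|_{L^s(I;L^2)}$.
By induction,
\begin{equation*}
b_n=M^{n-N}(1-\Pi)b_N+\sum_{k=N}^{n-1}M^{n-k-1}(1-\Pi)QG_k-\sum_{k=n}^\infty M^{n-k-1}\Pi QG_k.
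\end{equation*}
The sequences $(\mu_0/\mu)^j$ and $(2+j)^{m_0}\mu^j$ are summable over $j\ge0$.
Young's convolution inequality therefore yields
\begin{equation*}
\sum_{n\ge N}\big(\mu^{-n}\|b_n\|_{\mathcal X}\big)^s\le C\|G\|_{L^s(I;L^2)}^s.
\end{equation*}
Together with \eqref{period} and \eqref{scal}, this proves the bound for $z$ in \eqref{wholeest}.
Finally, $\|b\|_{L^2}=\tau^{1/4}\|b_N\|_{L^2}$ and $\|\nabla b\|_{L^2}=\tau^{-1/4}\|\nabla b_N\|_{L^2}$.
Since all norms on $E$ are equivalent and $\mu^N=\tau^\gamma$, the bound for $|b|_\tau$ follows.
\end{proof}

From now on we fix $s\in(4,s_0)$ with $s\theta<4$, which is possible because $\theta<1$.
The fields in $\mathcal D^{-N}E$ are supported in $B_{C\sqrt\tau}$, so they belong to $\Ccs(\Omega)$ for large $N$.

\begin{prop}\label{proplin}
For all sufficiently large $N$ there is a linear operator $\mathcal R:Y\to X$ such that
\begin{equation*}
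\mathcal L\mathcal R\ell=\ell,\qquad(\mathcal R\ell)(-\tau)\in\mathcal D^{-N}E,\qquad\|\mathcal R\ell\|_X\le C\|\ell\|_Y\qquad\forall\ell\in Y.
\end{equation*}
\end{prop}
\begin{proof}
Let $W=S(0,\ell)$ and $G=-[\bar U,W]$, extended by zero to $\R^3$.
Let $b$ and $z$ be given by Lemma \ref{lemwhole}, and put
\begin{equation*}
Z=G-[U,z],\qquad\tilde z=S(b,\Div Z),\qquad\mathcal R_0\ell=W+\tilde z.
\end{equation*}
By \eqref{Unorm} and Lemmas \ref{lemcut}--\ref{lemwhole},
\begin{equation*}
\|W\|_X+\|Z\|_{L^s(I;L^2(\R^3))}+|b|_\tau+\|\tilde z\|_X\le C\|\ell\|_Y.
\end{equation*}
With $y:=\tilde z-z$, the definitions give
\begin{equation}\label{error}
\mathcal L\mathcal R_0\ell-\ell=\Div\big([\bar U,y]+[\bar U-U,z]\big).
\end{equation}
Since $\bar U-U$ is bounded in $L^4(\Omega)$, estimate \eqref{wholeest} shows that
\begin{equation*}
\|[\bar U-U,z]\|_{L^s(I;L^2(\Omega))}\le C\|z\|_{L^s(I;L^4)}\le C\tau^{1/8}\|\ell\|_Y.
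\end{equation*}

We turn to $y$.
By Lemma \ref{lemStokes} for $\tilde z$, and by \eqref{mild} and \eqref{kernel} for $z$, we have $\|y\|_{L^\infty(I;L^2(\Omega))}\le C\tau^{1/2-1/s}\|\ell\|_Y$.
The fields $z$ and $\tilde z$ have the same initial value, and they satisfy the same equation when tested with $\Ccs(\Omega)$.
Extend $y$ by zero to $t<-\tau$.
Then $\curl y$ solves the heat equation in $\Omega\times(-\infty,0)$ in the sense of distributions.
Interior estimates on backward cylinders of fixed size bound its spatial derivatives, locally in $\Omega$ and uniformly in $t<0$, by $C\|y\|_{L^\infty(I;L^2(\Omega))}$.
Since $-\Delta y=\curl\curl y$, interior elliptic estimates then give
\begin{equation*}
\|y\|_{L^\infty(B_{2r}\times I)}\le C\|y\|_{L^\infty(I;L^2(\Omega))}.
\end{equation*}
As $\bar U$ is supported in $B_{2r}$ and bounded in $L^2$, we obtain $\|[\bar U,y]\|_{L^s(I;L^2)}\le C\tau^{1/2}\|\ell\|_Y$.

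By \eqref{error}, the operator $\mathcal L\mathcal R_0-1$ on $Y$ has norm at most $C\tau^{1/8}$, which is less than $1/2$ for large $N$.
We set $\mathcal R=\mathcal R_0(\mathcal L\mathcal R_0)^{-1}$.
\end{proof}

\section{Regularized problem and uniform estimates}\label{sec5}
Let $V_m$ be the span of the first $m$ eigenfunctions of $A$.
Let $P_m$ be the projection onto $V_m$, which is orthogonal in both $H$ and $V$.
Take a smooth probability density $\rho_m$ on $V_m$ supported in $\{\|y\|_V\le1/m\}$, and define
\begin{equation*}
\varphi_m(v)=\int_{V_m}\varphi(P_mv-y)\rho_m(y)\,dy\qquad(v\in V).
\end{equation*}
This functional is convex and smooth, and $\varphi_m'(v)\in V'$ is a continuous function of $P_mv$.
By \eqref{Lip},
\begin{equation}\label{phim}
\|\varphi_m'(v)\|_{V'}+m\,|\varphi_m(v)-\varphi(P_mv)|\le C(1+\|v\|_V)^\theta,
\end{equation}
with $C$ independent of $m$.

\begin{prop}\label{propfix}
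If $N$ is sufficiently large, then for every $m$ there is $\ell_m\in Y$ with $\|\ell_m\|_Y\le1$ such that $u_m:=\bar U+\mathcal R\ell_m$ solves
\begin{equation}\label{reg}
\partial_tu_m+Au_m+B(u_m,u_m)+\varphi_m'(u_m)=f\qquad\text{for a.e. }t\in I.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lemcut} and Proposition \ref{proplin}, it suffices to find a fixed point of
\begin{equation*}
\Theta(\ell):=f-h-B(w,w)-\varphi_m'(\bar U+w),\qquad w=\mathcal R\ell,
\end{equation*}
in the closed unit ball $\mathcal K$ of $Y$.
Let $\ell\in\mathcal K$, so that $\|w\|_X\le C$.
From $\|B(w,w)\|_{V'}\le C\|w\|_{L^3}\|w\|_V$ we get $\|B(w,w)\|_Y\le C\tau^\gamma$.
By \eqref{phim} and \eqref{Unorm},
\begin{equation*}
\|\varphi_m'(\bar U+w)\|_{V'}\le C\big(|t|^{-\theta/4}+\|w\|_V^\theta\big).
\end{equation*}
H\"older's inequality in time now gives
\begin{equation*}
\|\Theta(\ell)\|_Y\le\tau^{1/s-1/8}\|f\|_{L^8(0,T;V')}+C\big(\tau^{1/s}+\tau^\gamma+\tau^{1/s-\theta/4}+\tau^{(1-\theta)/s}\big).
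\end{equation*}
All the exponents are positive.
We fix $N$, independently of $m$, so large that $\tau\le T$ and $\Theta(\mathcal K)\subset\mathcal K$.

In the weak topology, $\mathcal K$ is compact, convex and metrizable.
Suppose that $\ell^k\rightharpoonup\ell$ in $\mathcal K$, and put $w^k=\mathcal R\ell^k$.
Since $V$ is compactly embedded in $L^4(\Omega)^3$, the Aubin--Lions theorem \cite{Sim} gives
\begin{equation}\label{conv}
w^k\rightharpoonup w\ \text{ in }X,\qquad w^k\to w\ \text{ in }L^s(I;L^4).
\end{equation}
It follows that $w^k\cdot\nabla w^k\rightharpoonup w\cdot\nabla w$ in $L^2(I;L^{4/3})$.
It also follows that $P_mw^k\to P_mw$ in $L^s(I;V)$, so that $\varphi_m'(\bar U+w^k)\to\varphi_m'(\bar U+w)$ in measure on $I$.
As $\Theta(\ell^k)$ is bounded in $Y$, we conclude that $\Theta(\ell^k)\rightharpoonup\Theta(\ell)$.
The Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

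\section{Passage to the limit $m\to\infty$ and proof of Theorem \ref{thm1}}\label{sec6}
Along a subsequence, $\ell_m\rightharpoonup\ell$ in $Y$.
Put $w_m=\mathcal R\ell_m$, $w=\mathcal R\ell$ and $u=\bar U+w$.
Then $w_m$ converges to $w$ as in \eqref{conv}, and $u_m(t)\rightharpoonup u(t)$ in $H$ for every $t\in[-\tau,0)$.
The values $w_m(-\tau)$ lie in the finite-dimensional space $\mathcal D^{-N}E$.
Hence $u_m(-\tau)$ converges strongly to
\begin{equation*}
u^0:=\bar U(-\tau)+w(-\tau)\in\Ccs(\Omega).
\end{equation*}

Fix $t'\in I$ and let $J=(-\tau,t')$.
Then $u\in L^s(J;V)\cap W^{1,s}(J;V')$.
For $v\in L^2(J;V)$, we test \eqref{reg} with $v-u_m$ and use the convexity of $\varphi_m$ to get
\begin{multline}\label{intVI}
\frac12\|u_m(-\tau)\|_H^2+\int_J\Big[\langle\partial_tu_m+Au_m,v\rangle+\langle B(u_m,u_m)-f,v-u_m\rangle+\varphi_m(v)\Big]dt\\
\ge\frac12\|u_m(t')\|_H^2+\int_J\Big[a(u_m,u_m)+\varphi_m(u_m)\Big]dt.
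\end{multline}
Every term on the left converges to the corresponding term for $u$ and $\varphi$.
For the convection term, this is because $u_m\cdot\nabla u_m$ converges weakly in $L^2(J;L^{4/3})$ and $v-u_m$ converges strongly in $L^2(J;L^4)$.
For $\varphi_m(v)$, it follows from \eqref{phim} and dominated convergence.

On the right, \eqref{phim} allows us to replace $\varphi_m(u_m)$ by $\varphi(P_mu_m)$.
We have $P_mu_m\rightharpoonup u$ in $L^2(J;V)$, and the functional $\int_J\varphi(\cdot)\,dt$ is convex and continuous on this space.
By weak lower semicontinuity, \eqref{intVI} therefore holds for $u$ and $\varphi$, that is,
\begin{equation*}
\int_J\Big[\langle\partial_tu+Au+B(u,u)-f,v-u\rangle+\varphi(v)-\varphi(u)\Big]dt\ge0\qquad\forall v\in L^2(J;V).
\end{equation*}
Take $v$ equal to a fixed element of $V$ on a measurable subset of $J$ and equal to $u$ elsewhere.
Since $V$ is separable and $\varphi$ is continuous, we obtain \eqref{VI} for a.e.\ $t\in J$.
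Thus $u$ is a regular solution on $[-\tau,t']$ for every $t'<0$.

Property \eqref{profile} follows from $w\in X$ and Lemma \ref{lemcut}.
By \eqref{DSS}, as $n\to\infty$,
\begin{equation*}
\int_{I_n}\|\nabla U\|_{L^2(B_r)}^4\,dt=\int_{I_0}\|\nabla U\|_{L^2(B_{\lambda^nr})}^4\,dt\longrightarrow\int_{I_0}\|\nabla U\|_{L^2(\R^3)}^4\,dt.
\end{equation*}
The limit is positive because $U\not\equiv0$ decays at spatial infinity.
Hence $U\notin L^4(I;H^1(\Omega)^3)$, and \eqref{profile} gives $u\notin L^4(I;V)$.
So $u$ blows up at the end of $I$.
The last assertion of Theorem \ref{thm1} follows from Proposition \ref{propA}(ii).\qed

\section{Proof of Theorem \ref{thm2}}\label{sec7}
In this section $(U,P)$ denotes the forced solution provided by the following result.

\begin{thm}[{\cite{OAI}; see also \cite[Corollary 1.3]{LR}}]\label{thmOAI}
There exist $t_0\in(0,1)$, a compact set $K\subset\R^3$, a force $f_0\in C_c^\infty(\R^3\times(0,\infty))^3$, and a smooth solution of
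\begin{equation*}
\partial_tU-\Delta U+U\cdot\nabla U+\nabla P=f_0,\qquad\Div U=0\qquad\text{in }\R^3\times[0,1)
\end{equation*}
such that $U$ and $P$ vanish for $t\le t_0$ and for $x\notin K$, $U\in L^\infty(0,1;L^2)\cap L^2(0,1;H^1)$, and $\|U(t)\|_{L^\infty}\to\infty$ as $t\uparrow1$.
\end{thm}

After a parabolic rescaling and translations, we may assume that the blow-up time is $T$, that $U$ and $P$ vanish for $t\le T/2$, and that $K$ lies in any prescribed ball.
By the Prodi--Serrin criterion, $U\notin L^4(0,T;H^1)$.

\begin{lem}\label{lemBG}
We have $\displaystyle\int_0^T\!\!\int_{\R^3}(1+|\D U|^2)^{q-2}|\nabla\D U|^2\,dx\,dt<\infty$.
\end{lem}
\begin{proof}
The pressure has compact support and satisfies $-\Delta P=\sum_i\partial_iU\cdot\nabla U_i-\Div f_0$.
By the div--curl estimate of \cite{CLMS}, the norm of the sum in the Hardy space $\mathcal H^1(\R^3)$ is at most $C\|\nabla U\|_{L^2}^2$.
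The function $\Div f_0$ is bounded in $\mathcal H^1(\R^3)$, being bounded, compactly supported and of mean zero.
Since Riesz transforms are bounded on $\mathcal H^1(\R^3)$, we get $\nabla^2P\in L^1(\R^3\times(0,T))$.

Let $G$ be an entry of $\D U$.
Differentiating the equation, we find
\begin{equation*}
\partial_tG+U\cdot\nabla G-\Delta G=Q,\qquad|Q|\le C\big(|\nabla U|^2+|\nabla^2P|+|\nabla f_0|\big)\in L^1(\R^3\times(0,T)).
\end{equation*}
As in \cite{BG}, we multiply by $\vartheta(G)$, where $\vartheta(\xi)=\int_0^\xi(1+\sigma^2)^{q-2}\,d\sigma$.
The function $\vartheta$ is bounded because $q<3/2$, and its primitive vanishing at $0$ is non-negative.
The transport term integrates to zero, and $G=0$ initially.
Hence $\iint(1+G^2)^{q-2}|\nabla G|^2\le\|\vartheta\|_{L^\infty}\|Q\|_{L^1}$.
We sum over the entries.
\end{proof}

\begin{lem}\label{lemdir}
For a suitable position of $K\subset\Omega$ there exist $w\in\Ccs(\Omega)$ and a matrix field $\Lambda$, symmetric if $\D=\E$ and vanishing outside a fixed compact subset of $\Omega$, such that
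\begin{equation*}
|\Lambda|\le1,\qquad\Lambda:\D(U+w)=|\D(U+w)|,\qquad\Lambda,\ |\D(U+w)|^{q-1}\Lambda\in L^2(0,T;H^1(\Omega)^{3\times3}).
\end{equation*}
\end{lem}
\begin{proof}
We first construct a flow whose strain direction is smooth at the edge of its support.
Assume $0\in\Omega$, and let
\begin{equation*}
d(x)=c^2-\Big(\sqrt{x_1^2+x_2^2}-2c\Big)^2-x_3^2,
\end{equation*}
with $c>0$ so small that the solid torus $\{d\ge0\}$ lies in $\Omega$.
Put $w_0=e^{-1/d}\,e_3\times x$ where $d>0$, and $w_0=0$ elsewhere.
Since $\nabla d\perp e_3\times x$, we have $w_0\in\Ccs(\Omega)$.
In $\{d>0\}$ we have $\D w_0=d^{-2}e^{-1/d}\,\Xi$, where $\Xi$ is
\begin{equation*}
(e_3\times x)\otimes\nabla d+d^2\,\nabla(e_3\times x)
\end{equation*}
or its symmetric part.
The field $\Xi$ is smooth near the torus and does not vanish on $\{d=0\}$.
Fix $\epsilon\in(0,c^2/3)$ such that $\{|d|\le3\epsilon\}\subset\Omega$ and $\Xi\ne0$ on this set.
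We place $K$ inside $\{d>3\epsilon\}$.

Take $\eta\in C_c^\infty(\{d>\epsilon\})$ equal to $1$ on $\mathcal O:=\{d>2\epsilon\}$.
For a symmetric trace-free matrix $L$, set
\begin{equation*}
w=w_0-\tfrac13\curl(\eta\,x\times Lx).
\end{equation*}
In $\mathcal O$ we have $w=w_0+Lx$, and so $\D(U+w)=F+L$ with $F:=\D(U+w_0)$.
There is $\delta>0$ such that $\D w\ne0$ on $\{0<d\le3\epsilon\}$ whenever $|L|\le\delta$.

The matrices $L$ form a five-dimensional space, in which $|L|^{-2}$ is locally integrable.
Therefore, for every matrix $F$,
\begin{equation*}
\int_{|L|\le\delta}\big(|F+L|^{-2}+|F+L|^{2q-4}\big)\,dL\le C(1+|F|^2)^{q-2}.
\end{equation*}
Since $w_0$ is smooth, Lemma \ref{lemBG} holds with $F$ in place of $\D U$.
By Fubini's theorem we can fix $L$ with $|L|\le\delta$ such that $F+L\ne0$ a.e.\ and
\begin{equation}\label{generic}
\int_0^T\!\!\int_{\mathcal O}\big(|F+L|^{-2}+|F+L|^{2q-4}\big)|\nabla F|^2\,dx\,dt<\infty.
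\end{equation}

Define $\Lambda=\D(U+w)/|\D(U+w)|$ in $\{d>0\}$.
For $p\in\{1,q\}$ and $\sigma>0$, the gradient of $(\sigma+|F+L|^2)^{(p-2)/2}(F+L)$ is bounded by $C|F+L|^{p-2}|\nabla F|$.
Letting $\sigma\downarrow0$ and using \eqref{generic}, we obtain the asserted regularity in $\mathcal O$.
In $\{0<d<3\epsilon\}$ the field $\Lambda$ is smooth and independent of $t$, and it equals $\Xi/|\Xi|$ in $\{0<d<\epsilon\}$.
We extend it to $\{d\le0\}$ as $\zeta(d)\,\Xi/|\Xi|$, where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=1$ near $0$, and $\zeta=0$ on $(-\infty,-\epsilon]$.
Both $\Lambda$ and $|\D(U+w)|^{q-1}\Lambda$ are then smooth across $\{d=0\}$.
\end{proof}

The construction so far does not involve $g$, and it may be translated by any small vector $y$.
The integral of $\|g\,\nabla\Lambda(\cdot-y)\|_{L^2(\Omega\times(0,T))}^2$ over such $y$ is at most $\|g\|_{L^2}^2\|\nabla\Lambda\|_{L^2}^2$.
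After a suitable translation we therefore have $g\nabla\Lambda\in L^2(\Omega\times(0,T))$, and hence $g\Lambda\in L^2(0,T;H^1)$.

Choose a smooth function $\beta\ge0$ with $\beta(0)=0$ and $\beta=1$ on $[T/2,T]$, and define
\begin{equation*}
u=U+\beta w=\beta(U+w),\qquad\Sigma=\big(g+\kappa q|\D u|^{q-1}\big)\Lambda.
\end{equation*}
By Lemma \ref{lemdir}, $\Sigma$ belongs to $L^2(0,T;H^1)$ and has compact support in $\Omega$.
At almost every point it is a subgradient of $D\mapsto g|D|+\kappa|D|^q$ at $\D u$.
Consequently,
\begin{equation}\label{subgrad}
\varphi(v)-\varphi(u)\ge\int_\Omega\Sigma:\D(v-u)\,dx=-(\Div\Sigma,v-u)\qquad\forall v\in V.
\end{equation}
Let $f$ be the orthogonal projection onto $H$ of
\begin{multline*}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P-\Div\Sigma\\
=f_0+\beta'w-\beta\Delta w+\beta^2w\cdot\nabla w+w\cdot\nabla U+U\cdot\nabla w-\Div\Sigma.
\end{multline*}
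Every term on the right is in $L^2(\Omega\times(0,T))$, because $U\in L^2(0,T;H^1)$.
Since $u$ and $P$ have compact support in $\Omega$, we have $a(u,v)=(-\Delta u,v)$ and $(\nabla P,v)=0$ for $v\in V$.
Thus \eqref{subgrad} is exactly \eqref{VI}.
Finally, $u(0)=0$ and $u-U$ is smooth up to $t=T$.
Hence $u\notin L^4(0,T;V)$ and $\|u(t)\|_{L^\infty}\to\infty$.\qed

\appendix
\section{Remarks on regular solutions}
\begin{prop}\label{propA}
Assume (A1), and let $f\in L^2(0,T';V')$.

(i) For a given $u^0$ there is at most one regular solution $u$ on $[0,T']$.

(ii) If $f\in W^{1,1}(0,T';H)$, then this solution satisfies $t\,\partial_tu\in L^\infty(0,T';H)\cap L^2(0,T';V)$.
\end{prop}
\begin{proof}
Let $u_1,u_2$ be regular solutions whose forces satisfy $f_1-f_2\in L^1(0,T';H)$, and put $y=u_1-u_2$.
Then
\begin{align*}
|\langle B(u_1,u_1)-B(u_2,u_2),y\rangle|&\le\|u_1\|_{L^6}\|\nabla y\|_{L^2}\|y\|_{L^3}+\|\nabla u_2\|_{L^2}\|y\|_{L^4}^2\\
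&\le C(\|u_1\|_V+\|u_2\|_V)\|y\|_H^{1/2}\|y\|_V^{3/2}.
\end{align*}
We test each inequality with the other solution, add, and apply Young's inequality.
This gives
\begin{equation}\label{diff}
\frac d{dt}\|y\|_H^2+\|y\|_V^2\le C\big(1+\|u_1\|_V^4+\|u_2\|_V^4\big)\|y\|_H^2+2\|f_1-f_2\|_H\|y\|_H.
\end{equation}
Gronwall's inequality proves (i).

For (ii), let $y_k(t)=u(t+k)-u(t)$ on $(0,T'-k)$, and let $\omega(k)^2=\int_0^{T'-k}t\|y_k\|_H^2\,dt$.
We apply \eqref{diff} to $y_k$, multiply by $t^2$, and use $\|f(\cdot+k)-f\|_{L^1(0,T'-k;H)}\le Ck$.
Gronwall's inequality yields
\begin{equation}\label{A2}
\|ty_k\|_{L^\infty(0,T'-k;H)}+\|ty_k\|_{L^2(0,T'-k;V)}\le C(\omega(k)+k).
\end{equation}
It remains to show that $\omega(k)\le Ck$.

By (A1) and $u\in L^\infty(0,T';H)$, the integrable function $e(t)=\frac12a(u(t),u(t))+\varphi(u(t))+C$ is non-negative for a suitable $C$.
Moreover, $F:=f-B(u,u)\in L^2(0,T';V')$.
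Take $v=u(t)$ in \eqref{VI} at time $t+\sigma$ and integrate over $0<\sigma<k$ to get
\begin{equation*}
\frac12\|y_k(t)\|_H^2\le\int_0^k\Big[e(t)-e(t+\sigma)+\langle F(t+\sigma),y_\sigma(t)\rangle\Big]d\sigma.
\end{equation*}
We multiply by $t$ and integrate over $(0,T'-k)$.
Since $e\ge0$, we have $\int_0^{T'-k}t\,(e(t)-e(t+\sigma))\,dt\le\sigma\|e\|_{L^1}$.
Together with \eqref{A2}, this gives $\omega(k)^2\le Ck^2+C\int_0^k\omega(\sigma)\,d\sigma$.
The finite quantity $\omega^*(k)=\sup_{\sigma\le k}\omega(\sigma)$ therefore satisfies $\omega^*(k)^2\le Ck^2+Ck\,\omega^*(k)$, and so $\omega^*(k)\le Ck$.
Dividing \eqref{A2} by $k$ and letting $k\downarrow0$ proves (ii).
\end{proof}

\end{document}
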